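# The number and the shape of interval graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find asymptotic formulas for the numbers of labelled and unlabelled interval graphs. Both were previously known only up to a factor of order $n^2$. We also determine the limit of the uniform random interval graph, and the width and height of the uniform random interval order. The main tool is a continuum limit of the hat map on ascent sequences.

## 1. Introduction

An *interval graph* is the intersection graph of a finite family of real intervals. The relation "lies entirely to the left of" on such a family is an *interval order*. Let $g_n,f_n$ count unlabelled interval graphs and orders on $n$ points, and let $G_n,F_n$ count the labelled ones. Put $\kappa=6/\pi^2$.

### Previous results

Interval orders have been counted asymptotically. By Zagier [19] with Bousquet-Mélou, Claesson, Dukes and Kitaev [3], and by Brightwell and Keller [4],
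$$f_n\sim \frac{12\sqrt3}{\pi^{5/2}}e^{\pi^2/12}\,n!\,\sqrt n\,\kappa^n,\qquad F_n\sim \frac{12\sqrt3}{\pi^{5/2}}\,(n!)^2\sqrt n\,\kappa^n. \tag{1}$$

The problem for graphs goes back at least to Hanlon [14], whose 1982 enumeration does not yield asymptotics. Bounds were given in [13, 18, 1]. The best I know of are those of Bukh and Jeffs [5]:
$$\tfrac12f_{n-2}\le g_n\le f_n,\qquad \tbinom n2F_{n-2}\le G_n\le F_n .$$
Each leaves a gap of order $n^2$.

For intervals with independent uniform endpoints, the edge density tends to $2/3$, the clique number is about $n/2$, and the independence number is about $2\sqrt{n/\pi}$ [17, 16]. That model is not uniform on graphs. Bassino, Bouvel, Féray, Gerin and Pierrot [2] found the limits of uniform permutation, circle and unit interval graphs, and left uniform interval graphs open. Brightwell and Keller [4] raised the problem of the height and width of a uniform interval order.

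### New results

**Theorem 1.** *We have $g_n\sim f_n/2$ and $G_n\sim F_n/2$. That is,*
$$g_n\sim \frac{6\sqrt3}{\pi^{5/2}}e^{\pi^2/12}\,n!\,\sqrt n\Big(\frac6{\pi^2}\Big)^n,\qquad G_n\sim \frac{6\sqrt3}{\pi^{5/2}}\,(n!)^2\sqrt n\Big(\frac6{\pi^2}\Big)^n .$$
*In both settings, a uniform interval graph is within total variation distance $o(1)$ of the incomparability graph of a uniform interval order.*

Every interval order $P$ has a unique *canonical representation* [11]. It uses integer intervals $[\ell_x,r_x]\subseteq[1,k]$ such that each *level* $1,\dots,k$ occurs both as a left and as a right endpoint. Here $x<y$ if and only if $r_x<\ell_y$. Let $\mu_P$ be the empirical measure of the $n$ points $(\ell_x/k,r_x/k)$. Define the probability measure
$$d\mu=\frac6{\pi^2}\,\frac{du\,dv}{(1-u)\,v},\qquad 0<u<v<1 .$$

**Theorem 2.** *For a uniform labelled or unlabelled interval order $P$ on $n$ points, $k/n\to\kappa$ and $\mu_P\to\mu$ weakly, in probability. A uniform labelled or unlabelled interval graph converges in probability to the graphon in which vertices are intervals $[u,v]$ with law $\mu$ and adjacency is intersection.*

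The statement about $k$ was already known in a sharper form [15].

**Theorem 3.** *For a uniform labelled or unlabelled interval graph, the following hold in probability.*

*(a) For fixed $s$, the proportion of $s$-sets that are independent tends to $6^s s!/(2s+1)!$. In particular, the edge density tends to $2/5$.*

*(b) The clique number, which equals the chromatic number, is asymptotic to $(6\log^22/\pi^2)\,n$.*

*(c) The independence number is asymptotic to $\sqrt{12n/\pi}$.*

*The formulas in (b) and (c) also give the width and the height of a uniform labelled or unlabelled interval order.*

### Method

The hat map was introduced in [3]. Cerbai, Claesson and Sagan [8] recast it as a letter-by-letter rescaling driven by a chosen set of positions, the $d$-ascents, and recovered $d$-Fishburn permutations from its output. We show that this rescaling converges to an explicitly solvable flow that does not depend on $d$.

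Theorems 1–3 need only $d=0$. We treat every $d$, which gives one more result. Put
$$\theta(q)=\kappa\int_0^q\frac{\log(1/s)}{1-s}\,ds .$$
This is an increasing homeomorphism of $[0,1]$.

**Theorem 4.** *Fix $d\ge0$. There are $f_ne^{O(\sqrt n\log n)}$ $d$-Fishburn permutations of length $n$. For a uniform one $\sigma$, the empirical measure of the points $(i/n,\sigma_i/n)$ converges in probability to the law of $(\theta(u),\theta(q))$, where $(u,q)$ has density $\kappa/(q+u-qu)$ on $(0,1)^2$.*

Throughout, "whp" means with probability tending to 1. Constants may depend on $d$.

## 2. Preliminaries

### Labelled and unlabelled orders

Two elements are *twins* if they have the same canonical interval. Automorphisms of an interval order only permute twins, and the number of twin pairs in a uniform unlabelled order converges to a Poisson law [4]. Hence $|\mathrm{Aut}\,P|$ is bounded in probability. An order has $n!/|\mathrm{Aut}\,P|$ labellings, and $F_n\asymp n!f_n$ by (1). This gives:

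**(T)** An isomorphism-invariant property holds whp for labelled interval orders if and only if it holds whp for unlabelled ones.

### The hat map

In a word $a_1\dots a_n$ of positive integers, position $i$ is a *$d$-ascent* if $i=1$ or $a_i>a_{i-1}-d$. Let $m_i$ be one plus the number of $d$-ascents in $[i]$. The set $A_{d,n}$ of *$d$-ascent sequences* [10] consists of the words with $a_1=1$ and $a_{i+1}\le m_i$ for all $i<n$. By induction, $a_i<m_i$. Also $A_{0,n}\subseteq A_{d,n}$, and $|A_{0,n}|=f_n$ by [3].

The hat map sends $a$ to the word $\hat a$ with $\hat a_i=y_{i,n}$, where
$$y_{i,i}=a_i,\qquad y_{i,j+1}=y_{i,j}+\mathbf 1[\,j+1\text{ is a $d$-ascent and }a_{j+1}\le y_{i,j}\,]. \tag{2}$$
Note that $y_{i,j}\le m_j$. We use three known facts.

- **(H1)** The set of letters of $\hat a$ is $[k]$, where $k=m_n-1$ [8, §3].
- **(H2)** For $d=0$ the hat map is injective, and the $0$-ascents of $\hat a$ are exactly the positions of first occurrences of its letters [3, 6].
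- **(H3)** List the positions $1,\dots,n$ by increasing value of $\hat a_i$, breaking ties by decreasing position. This gives a bijection from $A_{d,n}$ to the $d$-Fishburn permutations of length $n$ [8, §7].

The next lemma is a variant of the correspondence in [7]. It reads off both endpoints of each interval directly from $\hat a$.

**Lemma 5.** *Let $d=0$. Append the letter $k+1$ to $\hat a$, and let $b_i$ be the first letter after position $i$ that exceeds $\hat a_i$. Sending $a$ to the multiset of intervals $[\hat a_i,b_i-1]$ is a bijection from $A_{0,n}$ to the canonical representations of unlabelled interval orders on $n$ points.*

*Proof.* By (H2), $\hat a_1=1$, and the first occurrence of each $j\in[2,k+1]$ immediately follows a smaller letter. So each such $j$ equals some $b_i$. With (H1), the multiset is canonical.

Suppose $b_i=j$ is found at position $p$. All letters in positions $i,\dots,p-1$ are at most $\hat a_i<j$. Thus $p$ is an ascent, and so it is the first occurrence of $j$. Moreover, $\hat a_{i'}\le\hat a_i$ and $b_{i'}\le j$ whenever $i<i'<p$.

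Let $w^{(j)}$ be the subword formed by the appended letter and the positions with $b_i\ge j$. Every copy of $j$ lies in $w^{(j+1)}$. By the previous paragraph, $w^{(j)}$ arises from $w^{(j+1)}$ by inserting the letters with $b_i=j$, in weakly decreasing order, just before the first $j$.

Taking $j=k+1,\dots,2$ recovers $\hat a$ from the multiset. So the map is injective, and both sets have $f_n$ elements. ∎

## 3. An almost uniform Markov chain

For $0<t<1$ define
$$q=\theta^{-1}(t),\qquad L=\log\frac1q,\qquad M=\frac{\kappa qL}{1-q}.$$
By continuity, $L(1)=0$, $M(0)=0$ and $M(1)=\kappa$. Since $q'=(1-q)/(\kappa L)$, we have
$$L'=-\frac1M,\qquad M'=\frac1{1-q}-\frac1L=\int_0^1\frac{1-q^x}{1-q}\,dx>0. \tag{3}$$
Write $L_i=L(i/n)$ and $M_i=M(i/n)$. As $\theta(q)=O(\sqrt q)$, we have $L_1=O(\log n)$.

Consider the probability density $\varphi_t(\xi)=Le^{-L\xi}/(1-q)$ on $[0,1]$. It is decreasing and at least $q$. Take independent $\xi_1,\dots,\xi_{n-1}$, where $\xi_i$ has density $\varphi_{i/n}$. Set $a_1=1$, and define $a_{i+1}\in[m_i]$ by
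$$a_{i+1}\equiv a_i-d+1+\lfloor m_i\xi_i\rfloor \pmod{m_i}. \tag{4}$$
Let $Q$ be the resulting law on $A_{d,n}$.

**Lemma 6.** *Uniformly over $a\in A_{d,n}$,*
$$-\log Q(a)\le n\log(\kappa n/e)+O(\sqrt n\log n).$$

*Proof.* Put $\varepsilon_i=m_{i+1}-m_i\in\{0,1\}$. Let $J_i$ be the value of $\lfloor m_i\xi_i\rfloor$ that produces $a_{i+1}$. Then
$$J_i\le a_{i+1}-a_i+d-1+(1-\varepsilon_i)m_i ,$$
because the right side is nonnegative and congruent to $J_i$ modulo $m_i$. Step $i$ has probability at least $m_i^{-1}\varphi_{i/n}((J_i+1)/m_i)$. With all sums over $1\le i<n$, it follows that
$$-\log Q(a)\le\sum\Big(\log\frac{\kappa m_i}{M_i}-L_i\varepsilon_i\Big)+\sum\frac{L_i}{m_i}(a_{i+1}-a_i)+d\sum\frac{L_i}{m_i}.$$

*First sum.* Let $D_i=L_i-L_{i+1}$. By (3), $D_i\ge1/(nM_{i+1})$. Summation by parts gives $\sum L_i\varepsilon_i=\sum m_{i+1}D_i-2L_1$. Since $\log z\le z-1$,
$$\log m_i-m_{i+1}D_i\le-1-\log D_i\le\log(nM_{i+1}/e).$$
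The resulting bound telescopes to $(n-1)\log(\kappa n/e)+\log(M_n/M_1)+2L_1$. Since $M\ge\kappa q$, we have $\log(M_n/M_1)\le L_1$.

*Second sum.* The numbers $L_i/m_i$ decrease to $L_n/m_n=0$. Summing by parts and using $a_{i+1}\le m_{i+1}$ bounds this sum by
$$\sum m_{i+1}\Big(\frac{L_i}{m_i}-\frac{L_{i+1}}{m_{i+1}}\Big)=\sum\Big(D_i+\frac{L_i\varepsilon_i}{m_i}\Big)\le L_1(1+\log n).$$

*Third term.* It vanishes if $d=0$. If $d\ge1$, then $a_i$ strictly decreases while $m_i$ stays constant. So at most $m$ indices have $m_i=m$. Splitting at $m=\sqrt n$ gives $\sum1/m_i\le2\sqrt n$. ∎

Combining Lemma 6 with $|A_{d,n}|\ge f_n$ and (1), we obtain
$$|A_{d,n}|=f_ne^{O(\sqrt n\log n)},\qquad \frac{|E|}{|A_{d,n}|}\le e^{O(\sqrt n\log n)}Q(E)\quad\text{for all }E\subseteq A_{d,n}. \tag{5}$$

We next describe the local limit. Let $T$ and $X_0$ be independent and uniform on $(0,1)$. Given $T=t$, let $X_0,X_1,\dots$ be the random walk modulo 1 with step density $\varphi_t$.

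Put $x_i=a_i/m_i$. Call a sequence of words, one from each $A_{d,n}$, *regular* if the following hold.

- **(R1)** $m_{\lceil\delta n\rceil}\to\infty$ for each $\delta\in(0,1)$.
- **(R2)** For each $p$, with $I$ uniform on $[n-p]$, the vector $(I/n,x_I,\dots,x_{I+p})$ converges in law to $(T,X_0,\dots,X_p)$.

**Lemma 7.** *Independent uniform elements of $A_{d,1},A_{d,2},\dots$ almost surely form a regular sequence.*

*Proof.* By (5) and the Borel–Cantelli lemma, it suffices to prove the required estimates under $Q$ with exponentially small failure probability.

The event $\lfloor m_i\xi_i\rfloor=0$ has conditional probability at least $1/m_i$, and it always creates a $d$-ascent. Comparison with a binomial variable gives $Q(m_{\lceil\delta n\rceil}\le K)\le e^{-cn}$ for fixed $\delta,K$ and large $n$. This proves (R1).

For (R2), fix a Lipschitz function $\Psi$ on $[0,1]\times(\mathbb R/\mathbb Z)^{p+1}$, and fix $\delta,\eta>0$. Put
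$$Y_i=\Psi(i/n,x_i,\dots,x_{i+p}),\qquad \psi(t)=\mathbb E[\Psi(T,X_0,\dots,X_p)\mid T=t],$$
and let $\mathcal F_j=\sigma(\xi_1,\dots,\xi_{j-1})$. For $2\delta n\le i\le(1-\delta)n$, fixed $s$ and large $n$, we have three estimates.

- By (4), $x_{j+1}\equiv x_j+\xi_j+O(1/m_j)\pmod1$ for every $j$.
- The sum $\xi_{i-s}+\dots+\xi_{i-1}$ modulo 1 is within $(1-q(\delta))^s$ of uniform in total variation, because each density is at least $q(\delta)$.
- The variables $\xi_i,\dots,\xi_{i+p-1}$ are within $o(1)$ in total variation of independent samples from $\varphi_{i/n}$, uniformly in $i$.

Choose $s$, then $K$, then $n$ large. On the event $m_{\lceil\delta n\rceil}>K$, all these $i$ satisfy
$$|\mathbb E[Y_i\mid\mathcal F_{i-s}]-\psi(i/n)|\le\eta .$$
Along each residue class modulo $p+s$, the variables $Y_i-\mathbb E[Y_i\mid\mathcal F_{i-s}]$ are bounded martingale differences. By Azuma's inequality,
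$$\Big|\frac1n\sum_iY_i-\int_0^1\psi\Big|\le3\eta+O(\delta)$$
except with exponentially small probability.

Apply this to a countable convergence-determining family of functions $\Psi$ and to rational $\delta,\eta$. This gives (R2) modulo 1. It then holds in $[0,1]^{p+2}$, because no $X_j$ has an atom at 0. ∎

## 4. The hat map as a flow

Fix a regular sequence. Everything about it is now deterministic.

Unless $|x_{j+1}-x_j|\le(d+1)/m_j$, position $j+1$ is a $d$-ascent exactly when $x_{j+1}>x_j$. By (R1) and (R2) there are $o(n)$ exceptions. Given $T=t$, the density of $X_1$ on the event $X_0<X_1$ is $\int_0^x\varphi_t=(1-q^x)/(1-q)$. So for every Borel set $B\subseteq[0,1]^2$ whose boundary has area zero,
$$\frac1n\#\{j:\ j+1\text{ is a $d$-ascent},\ (j/n,x_{j+1})\in B\}\to\iint_B\frac{1-q^x}{1-q}\,dx\,dt. \tag{6}$$
With (3) and monotonicity, this gives $m_j/n-M(j/n)\to0$ uniformly in $j$. In particular $k/n\to\kappa$.

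Define
$$U(t,x)=\frac{e^{Lx}-1}{e^L-1}.$$

**Lemma 8.** *For each $\delta>0$, we have $\hat a_i/k-U(i/n,x_i)\to0$ uniformly over $\delta n\le i\le(1-\delta)n$.*

*Proof.* By compactness, it suffices to consider a subsequence along which $i/n\to t_0\in(0,1)$ and $x_i\to z_0$. The increments in (2) are 0 or 1. So along a further subsequence, $y_{i,\max(i,\lfloor tn\rfloor)}/n$ converges uniformly on $[t_0,1]$ to a Lipschitz function $Y(t)$. Put $Z=Y/M$. Then $0\le Z\le1$ and $Z(t_0)=z_0$.

The condition $a_{j+1}\le y_{i,j}$ in (2) reads $x_{j+1}\le Z(j/n)+o(1)$, uniformly in $j$. Apply (6) to the regions below the graphs of $Z\pm\eta$, and let $\eta\to0$. This gives the integrated form of
$$Y'=\int_0^Z\frac{1-q^x}{1-q}\,dx=\frac Z{1-q}-\frac{1-e^{-LZ}}{L(1-q)} .$$
The right side is continuous, so this differential equation holds on $(t_0,1)$. Using (3), we get
$$(LZ)'=-\frac{1-e^{-LZ}}{M(1-q)} .$$
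Therefore both $e^{LZ}-1$ and $e^L-1$ solve the linear equation $w'=-w/(M(1-q))$. Their ratio $U(t,Z(t))$ is constant.

As $t\to1$ we have $L\to0$, so the ratio tends to $Z(1)=Y(1)/\kappa=\lim\hat a_i/k$. This limit therefore equals $U(t_0,z_0)$. ∎

Put $U_j=U(T,X_j)$. Lemma 8 and (R2) give, for every $p$,
$$(I/n,\hat a_I/k,\dots,\hat a_{I+p}/k)\to(T,U_0,\dots,U_p)\quad\text{in law}. \tag{7}$$
If $u=U(t,x)$, then $e^{Lx}=(q+u-qu)/q$. Hence
$$\frac{dt}{dq}=\frac{\kappa L}{1-q},\qquad \frac{\partial x}{\partial u}=\frac{1-q}{L(q+u-qu)} .$$
So $(q(T),U_0)$ has density $\kappa/(q+u-qu)$. Integrating out $q$ shows that $U_0$ has distribution function $\theta$.

**Proof of Theorem 4.** The count follows from (5) and (H3). For a regular sequence, (7) and the continuity of $\theta$ show that $i$ occupies place $n\theta(\hat a_i/k)+o(n)$ in the list (H3), uniformly in $i$. So the empirical measure tends to the law of $(\theta(U_0),T)$, where $T=\theta(q(T))$. Now apply Lemma 7. ∎

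**Proof of Theorem 2 for orders.** Take $d=0$. Let $\tau$ be the first $j\ge1$ with $U_j>U_0$, equivalently with $X_j>X_0$. It is almost surely finite, since $\varphi_t\ge q$.

Selecting the first of $u_1,\dots,u_p$ that exceeds $u_0$ (or 1 if there is none) is an almost everywhere continuous operation. Apply it in (7) and let $p\to\infty$. By Lemma 5, along a regular sequence $\mu_P$ converges to the law of $(U_0,U_\tau)$.

From any state at most $X_0$, the transition density to $x\in(X_0,1)$ is proportional to $e^{-Lx}$. So, given $q(T)=q$ and $U_0=u$, the density of $U_\tau$ on $(u,1)$ is proportional to $(q+v-qv)^{-2}$. Since
$$\int_u^1\frac{dv}{(q+v-qv)^2}=\frac{1-u}{q+u-qu},$$
the triple $(q(T),U_0,U_\tau)$ has density
$$\frac{\kappa}{(1-u)(q+v-qv)^2}.$$
Integrating over $q\in(0,1)$ gives $\kappa/((1-u)v)$.

Lemmas 5 and 7 now prove the unlabelled case, and (T) gives the labelled case. ∎

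## 5. Counting interval graphs

A *module* of a poset is a set $A$ such that each element outside $A$ is above all of $A$, below all of $A$, or incomparable with all of $A$. A poset on at least four points is *prime* if it has no proper module of size at least 2. We use Gallai's theorem [12]: *the comparability graph of a prime poset $P$ has exactly two transitive orientations, $P$ and its dual $P^*$.*

Call an interval order *exceptional* if at least one of the following holds:

1. It has a proper module that is not an antichain.
2. It has at most three twin classes.
3. It is isomorphic to its dual.

**Lemma 9.** *There are $o(f_n)$ exceptional unlabelled interval orders on $n$ points.*

*Proof.* *Type 1.* Let the module $A$ have size $j$. Contract it to a point $z$, obtaining an interval order $P'$ on $m=n+1-j$ points. The original order is determined by $A$, $P'$ and $z$.

The canonical interval of $z$ in $P'$ is a single point. Otherwise take $x,y$ with $r_x=\ell_z<r_z=\ell_y$. Then $x<y$, and both are incomparable with $z$. Together with a comparable pair in $A$, they form two mutually incomparable 2-element chains, which is impossible in an interval order.

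Let $p_m$ be the total number of one-point intervals in all unlabelled interval orders of size $m$. There are at most $\sum_{j=2}^{n-1}f_jp_{n+1-j}$ orders of type 1. Since $\mu$ gives no mass to the diagonal, Theorem 2 for orders implies $p_m=o(mf_m)$. So the term $j=2$ is $o(nf_{n-1})=o(f_n)$.

For $j\ge3$, use $p_m\le mf_m$ and (1):
$$\frac{f_jp_m}{f_n}=O\left(\frac{mn\sqrt{jm/n}}{\binom{n+1}{j}}\right).$$
This is $O(1/n)$ if $j\in\{3,4\}$ or $m\in\{2,3,4\}$, and $O(n^{-5/2})$ otherwise. These terms therefore sum to $O(1/n)$.

*Type 2.* There are $O(n^2)$ such orders.

*Type 3.* The canonical multiset is invariant under $[\ell,r]\mapsto[k+1-r,k+1-\ell]$. It is determined by $k$, by its symmetric intervals, and by its at most $n/2$ intervals with $\ell+r<k+1$. The number of possibilities is at most
$$n\,4^n\binom{n^2+\lfloor n/2\rfloor}{\lfloor n/2\rfloor}=n^{n/2}e^{O(n)}=o(f_n).\qquad∎$$

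**Lemma 10.** *If $P$ is not exceptional, then $P$ and $P^*$ are the only orders on its ground set with the same comparability graph.*

*Proof.* A *transversal* is a subposet containing one element from each twin class. Every transversal is prime. Indeed, a proper module of size at least 2 in it would expand to a proper module of $P$. That module would be an antichain, so its elements would all be twins, a contradiction.

Let $R$ have the same comparability graph as $P$. By Gallai's theorem, on each transversal $R$ agrees with $P$ or with $P^*$.

Two transversals differing in one element share a comparable pair. Otherwise their common part is an antichain of size at least 3. The remaining element cannot be above one member of this antichain and below another. So two members have the same relation to it and are twins, a contradiction.

Changing one representative at a time shows that $R$ makes the same choice on all transversals. Every comparable pair lies in some transversal, so $R\in\{P,P^*\}$. ∎

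**Proof of Theorem 1.** The map from interval orders to their incomparability graphs is onto the interval graphs. By Lemma 10, the non-exceptional orders split into complete fibres $\{P,P^*\}$ of size exactly 2, in both the labelled and the unlabelled setting. The exceptional orders number $o(f_n)$ in the unlabelled setting, and $o(n!f_n)=o(F_n)$ in the labelled one. They account for at most that many graphs. Both the asymptotic formulas and the total variation statement follow. ∎

**Proof of Theorem 2 for graphs, and of Theorem 3(a,b).** If the empirical interval measures converge weakly to a limit whose marginals have no common atom, the graphs converge to the corresponding graphon [9, Theorem 3.2]. With Theorem 1, this completes Theorem 2.

The probability that $s$ independent intervals with law $\mu$ are pairwise disjoint is
$$s!\,\kappa^s\int_{u_1<v_1<\dots<u_s<v_s}\prod_{i=1}^s\frac{du_i}{1-u_i}\frac{dv_i}{v_i}=s!\,\kappa^s\sum_{1\le n_1<\dots<n_s}\frac1{(n_1\cdots n_s)^2}=\frac{6^ss!}{(2s+1)!}.$$
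The first equality comes from expanding geometric series, and the second from the product formula for the sine. This proves (a).

The width is the largest number of canonical intervals through one level. The measure $\mu$ is absolutely continuous, so uniformly in $u$, in probability,
$$\mu_P([0,u]\times[u,1])\to h(u):=\kappa\log u\,\log(1-u). \tag{8}$$
The same holds with $(u,1]$ in place of $[u,1]$.

The derivative $h'$ has the sign of $(1-u)\log(1-u)-u\log u$. This function is strictly concave on $[0,\frac12]$ and vanishes at both ends. By symmetry, $\max h=h(\frac12)=\kappa\log^22$. This proves (b). ∎

## 6. The height

By (T) and Theorem 1, it suffices to prove Theorem 3(c) for the height of a uniform labelled order. Such an order is a uniform triple $(k,\ell,r)$, where $\ell,r:[n]\to[k]$ are surjections with $\ell\le r$. We condition on $n/2\le k\le2n/3$, which holds whp.

Let $\lambda_j$ and $\rho_j$ count the left and right endpoints at level $j$. Call $(k,\lambda,\rho)$ the *profile*.

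### Step 1: the greedy algorithm

Place the endpoints in positions $1,\dots,2n$ by level, with left endpoints before right endpoints at each level. Break the remaining ties uniformly at random. Every order with a given profile has the same number of tie-breakings. So, given the profile, the matching of left endpoints to later right endpoints is uniform. Equivalently, each right endpoint $e$ closes a uniformly chosen one of the $H_e$ intervals open just before it. The numbers $H_e$ depend only on the profile.

For a segment $S$ of positions, let $N(S)$ be the maximum number of disjoint intervals inside $S$. If $z$ cuts divide $S$ into segments $S_i$, then
$$\sum N(S_i)\le N(S)\le\sum N(S_i)+z. \tag{9}$$

As in [16], we compute $N(S)$ greedily. From position $p$, wait until an interval opened after $p$ closes, and restart there. Given the profile and the past, the probability that this wait lasts beyond $p'$ is
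$$\prod_{\substack{p<e\le p'\\ e\text{ a right endpoint}}}\Big(1-\frac{\#\{\text{left endpoints in }(p,e)\}}{H_e}\Big). \tag{10}$$

Suppose $H_e\ge H\ge1$ for all right endpoints in $S$. In a piece of $S$ of length at most $\sqrt H$, each round succeeds with probability at most $1/2$. So the count in that piece is dominated by a geometric variable. By (9) and Minkowski's inequality,
$$\mathbb E[N(S)^2\mid\text{profile}]^{1/2}\le C\,(1+|S|/\sqrt H). \tag{11}$$

### Step 2: the ends are negligible

For $j\le n/100$, let $A_j=\#\{x:r_x\le j\}$ and $B_j=\#\{x:\ell_x\le j<r_x\}$. We use two switchings, each with $k$ fixed.

Let $Z_t$ count the orders with $A_j=t$. In such an order, at least $t-j$ elements with $r_x\le j$ share their right endpoint with another element. Move one such endpoint to any of the at least $n/4$ levels above $j$. The result is canonical and arises in at most $nj$ ways. Thus
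$$Z_t(t-j)\,n/4\le Z_{t-1}\,nj .$$
Hence $Z_t\le Z_{t-1}/2$ for $t\ge9j$, and $\mathbb P(A_j>10j)\le2^{-j}$.

Let $Z'_t$ count the orders with $A_j\le10j$ and $B_j=t$. If $t\le j$, at least $n-11j-k\ge n/5$ elements with $\ell_x>j$ share their left endpoint with another element. Move one such endpoint to any level in $[j]$. The result is canonical and arises in at most $(t+1)n$ ways. Thus
$$Z'_t\,jn/5\le Z'_{t+1}(t+1)n .$$
Hence $Z'_t\le Z'_{t+1}/2$ for $t+1\le j/10$, and $\mathbb P(A_j\le10j,\ B_j<j/20)=O(2^{-j/20})$.

So whp $A_j\le10j$ and $B_j\ge j/20$ for all $n^{1/4}\le j\le n/100$. A right endpoint in position $e$ at such a level has $H_e\ge B_j$. Therefore $e\le1+H_e+2A_j\le402H_e$.

Fix $0<\delta\le1/100$. The first marginal of $\mu$ has distribution function $\theta$, so whp the first $\delta k$ levels occupy at most $3\theta(\delta)n$ positions. The first $n^{1/4}$ levels contain at most $n^{1/4}$ disjoint intervals. Cut the remaining positions at powers of 2, and apply (9) and (11). This shows that whp
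$$\mathbb E[N(\text{first }\delta k\text{ levels})\mid\text{profile}]\le C\sqrt{\theta(\delta)n}, \tag{12}$$
with $C$ absolute. By duality, the same holds for the last $\delta k$ levels.

### Step 3: the profile at scale $\sqrt n$

Put $\Lambda(u)=\log(1/u)/(1-u)$, and let $J$ be a uniform level in $[\delta k,(1-\delta)k]$. We claim that for fixed $z>0$, in probability,
$$\frac1{\sqrt n}\sum_{J<j\le J+z\sqrt n}\lambda_j-z\Lambda(J/k)\to0,\qquad \frac1{\sqrt n}\sum_{J<j\le J+z\sqrt n}\rho_j-z\Lambda(1-J/k)\to0. \tag{13}$$
By duality, it suffices to treat $\lambda$.

For $x\ne y$, condition on $k$ and on all endpoints except $\ell_y$. If $\ell_y=\ell_x$ is possible, then the other left endpoints cover $[k]$, so $\ell_y$ is uniform on $[r_y]$. Hence $\mathbb P(\ell_y=\ell_x\ge\delta k)\le2/(\delta n)$, and
$$\mathbb E\sum_{j\ge\delta k}\lambda_j^2=O_\delta(n). \tag{14}$$

Divide the levels in $[\delta k,k]$ into $O(1/\eta)$ blocks of at most $\eta k$ consecutive levels. Call a level *pinned* if some interval starts there and ends in the same block. Otherwise call it *free*. For free $j$, let $\bar\lambda_j$ be the average of $\lambda$ over the free levels of its block. For pinned $j$, let $\bar\lambda_j=\lambda_j$.

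Permuting the free levels of a block, acting on left endpoints only, gives another canonical representation with the same free levels. So applying independent uniform permutations in the blocks preserves the law of the order.

Consider the sum of $\lambda_j-\bar\lambda_j$ over the window in (13). Under these permutations it has mean zero. By the variance bound for sampling without replacement, its variance averaged over $J$ is $O(n^{-1/2}\sum_{j\ge\delta k}\lambda_j^2)$. By (14), this sum is $o(\sqrt n)$ in probability.

It remains to compare $\bar\lambda$ with $\Lambda$. For each block $B$,
$$\sum_{j\in B}|\bar\lambda_j-\Lambda(j/k)|\le\Big|\sum_{j\in B}(\lambda_j-\Lambda(j/k))\Big|+2\sum_{\substack{j\in B\\ \text{pinned}}}(\lambda_j+\Lambda(j/k))+|B|\max_{i,j\in B}|\Lambda(i/k)-\Lambda(j/k)| .$$
Sum over the blocks, divide by $n$, and let $n\to\infty$ and then $\eta\to0$. Each of the three terms tends to zero in probability.

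- The first does so by Theorem 2, since the first marginal of $\mu$ has density $\kappa\Lambda$.
- The second does so by (14) and Cauchy–Schwarz, since there are at most $n\mu_P\{v-u\le\eta\}$ pinned levels.
- The third does so by uniform continuity of $\Lambda$ on $[\delta,1]$.

Averaging over $J$ and applying Markov's inequality proves (13).

### Step 4: summing over windows

Fix $K>0$ and $0<\delta\le1/200$. Put $w=\lfloor K\sqrt n\rfloor$, and let $S_J$ consist of the endpoints at levels $J+1,\dots,J+w$. Write $u=J/k$.

By monotonicity, (13) holds uniformly for $z\in[0,K]$. By (8), $H_e/n-h(u)\to0$ in probability, uniformly in $S_J$. Substitute these estimates in (10). Uniformly within the window, the probability that a wait exceeds $z\sqrt n$ levels differs by $o(1)$ in probability from
$$\exp\Big(-\frac{\Lambda(u)\Lambda(1-u)z^2}{2h(u)}\Big)=\exp\Big(-\frac{z^2}{2\kappa u(1-u)}\Big).$$

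Let $R_u$ be the renewal counting process whose waiting times have this tail. The reciprocal of the mean waiting time is
$$\nu(u)=\big(\pi\kappa u(1-u)/2\big)^{-1/2}.$$
We have shown that $(J/k,N(S_J))$ converges in law to $(u,R_u(K))$, with $u$ uniform on $[\delta,1-\delta]$.

By (8), there are $c>0$ and a whp event $\mathcal E$, determined by the profile, on which $H_e\ge cn$ in all these windows. Then (11), Cauchy–Schwarz, and (14) with its dual give $\mathbb E[N(S_J)^2\mathbf 1_{\mathcal E}]=O_{\delta,K}(1)$. By uniform integrability,
$$\mathbb E\big[\,|N(S_J)/K-\nu(J/k)|\,\mathbf 1_{\mathcal E}\big]\to\mathbb E\,|R_u(K)/K-\nu(u)| . \tag{15}$$
The right side tends to 0 as $K\to\infty$, by the $L^1$ law of large numbers for renewal processes.

For each residue class modulo $w$, the windows $S_J$ with $J$ in that class are consecutive and disjoint. Apply (9) to each class and average over the classes:
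$$0\le\text{height}-\frac1w\sum_JN(S_J)\le\frac kw+2+N(\text{first }2\delta k\text{ levels})+N(\text{last }2\delta k\text{ levels}).$$
Divide by $\sqrt n$. Let $n\to\infty$, then $K\to\infty$, then $\delta\to0$. By (12) and (15),
$$\frac{\text{height}}{\sqrt n}\to\kappa\int_0^1\nu(u)\,du=\sqrt{2\pi\kappa}=\sqrt{12/\pi}$$
in probability. This completes the proof of Theorem 3. ∎
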